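# N=1 SCFTs in four dimensions from vortices in matter-coupled 7D N=2 gauged supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study supersymmetric warped $AdS_5\times\Sigma$ solutions of $N=2$ gauged supergravity in seven dimensions, where $\Sigma$ is a closed surface of genus $g\ge1$. The number of vector multiplets, the gauge group and the dependence of the fields on $\Sigma$ are arbitrary. We show that the dilaton and warp factor are constant, and that the other fields obey a deformation of Hitchin's equations. For gauge group $SO(3)\times H$, the R-symmetry mixes with a flavour generator $\zeta$ with $|\zeta|^2<1$. When $|\zeta|^2\le1/3$, we prove that the solutions correspond one-to-one to polystable graded Higgs bundles. For larger $|\zeta|$ we prove existence under a topological bound. In the $SO(4)$ theory with $x=g_1^2/g_2^2\le1/3$, there is exactly one smooth solution for each complex structure and each set of $\ell$ vortex positions with $(1-3x)\ell<6(g-1)(1-x)$. Together with the known solutions without charged scalars, these exhaust the $AdS_5\times\Sigma$ vacua. All central charges are given in closed form.

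## 1. Introduction

Twisted compactifications of six-dimensional SCFTs produce large families of $N=1$ SCFTs in four dimensions. For the $(2,0)$ theory, the dual $AdS_5\times\Sigma$ geometries were found in [2,3,4]. For $(1,0)$ theories a natural framework is $N=2$ gauged supergravity in seven dimensions, whose minimal version embeds in massive type IIA theory [5].

With three vector multiplets and $SO(4)$ gauge group, this supergravity has two supersymmetric $AdS_7$ vacua [6]. Karndumri [1] found $AdS_5\times\Sigma$ fixed points of this theory and numerical RG flows to them. One of these fixed points has a non-zero charged scalar. Non-compact gaugings were treated in [7], and the $AdS_7$ vacua were extended to larger flavour groups in [8].

All these $AdS_5$ solutions have constant scalars and constant curvature on $\Sigma$. The later spindle and disk solutions [9,10] have running scalars, but they need a rotational symmetry and singular points. On smooth surfaces, the analysis of [11] indicates that inhomogeneities disappear in the infrared when only neutral scalars are kept.

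In this paper we impose no symmetry on $\Sigma$ and keep all fields. For every gauging we reduce the BPS conditions to one Hitchin-type system (Result 1). For $SO(3)\times H$ we prove existence and uniqueness for this system (Result 2). The charged solution of [1] becomes the member without vortices of a family of smooth inhomogeneous solutions. To our knowledge, both the classification and these solutions are new.

Our proofs use the Hitchin–Kobayashi correspondence on a fixed surface [12,13,14]. The additional difficulty is that the metric is itself unknown. A related coupled problem, with different equations, is that of gravitating vortices [15].

Section 2 reviews the supergravity. Section 3 solves the Killing spinor equations, and section 4 treats the resulting system for $SO(3)\times H$. Section 5 gives examples, and section 6 contains conclusions and open problems.

## 2. Seven-dimensional N=2 gauged supergravity and $AdS_7$ critical points

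### 2.1 Matter-coupled gauged supergravity

We use the theory of [16], in the conventions of [17]. Its bosonic fields are the metric, a dilaton $\sigma$, a three-form with topological mass $h>0$, $n+3$ vectors, and scalars in $SO(3,n)/SO(3)\times SO(n)$.

The vectors form a connection $A$ for a Lie algebra $\mathfrak g$ with invariant metric $\eta$. We write $D=d+[A,\cdot\,]$ and $\langle\,,\rangle=-\eta$. The columns $e_i=(L^I{}_i)$, $i=1,2,3$, of the inverse coset representative are elements of $\mathfrak g$ with $\langle e_i,e_j\rangle=\delta_{ij}$. The projection orthogonal to the $e_i$ is denoted by $\perp$, and $|X|^2=-\langle X,X\rangle$ is positive on its image. Define

$$
P_i=(De_i)^\perp,\qquad Q_{ij}=-\langle De_i,e_j\rangle,\qquad F^i=-\langle F,e_i\rangle,\qquad C_i=\tfrac12\epsilon_{ijk}[e_j,e_k]^\perp,
$$

$$
c=\langle[e_1,e_2],e_3\rangle,\qquad u=e^{-\sigma/2}c,\qquad w=4he^{2\sigma}.
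$$

The functions $C$ and $C_{ir}$ of [16] are $3\sqrt2\,c$ and the components of $\sqrt2\,C_i$.

The symmetry of $AdS_5$ sets the four-form field strength to zero. This is consistent, because its source $\langle F\wedge F\rangle$ vanishes for fields on a surface. The Lagrangian is then

$$
e^{-1}\mathcal L=\tfrac12R-\tfrac14e^\sigma\big(F^i_{MN}F^{iMN}+|F^\perp_{MN}|^2\big)-\tfrac58(\partial\sigma)^2-\tfrac12|P_{iM}|^2-V,
\tag{2.1}
$$

$$
V=\tfrac12e^{-\sigma}|C_i|^2-\tfrac12u^2-2uw+w^2 .
$$

The fermions transform as

$$
\begin{aligned}
\delta\psi_M&=2D_M\epsilon-\tfrac15(u+w)\gamma_M\epsilon-\tfrac i{20}e^{\sigma/2}F^i_{NP}\sigma^i(3\gamma_M\gamma^{NP}-5\gamma^{NP}\gamma_M)\epsilon,\\
\delta\chi&=-\tfrac12\gamma^M\partial_M\sigma\,\epsilon-\tfrac i{10}e^{\sigma/2}F^i_{MN}\sigma^i\gamma^{MN}\epsilon+\tfrac15(u-4w)\epsilon,\\
\delta\lambda&=i\gamma^MP_{iM}\sigma^i\epsilon-\tfrac12e^{\sigma/2}F^\perp_{MN}\gamma^{MN}\epsilon-ie^{-\sigma/2}C_i\sigma^i\epsilon,
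\end{aligned}
\tag{2.2}
$$

where $D\epsilon=\nabla\epsilon+\frac i4\epsilon^{ijk}Q_{jk}\sigma^i\epsilon$. The first term of $\delta\lambda$ is printed with the opposite sign in [1]. We follow [16,17].

### 2.2 Supersymmetric $AdS_7$ critical points

Take $\mathfrak g=\mathfrak{so}(3)\oplus\mathfrak h$, where $\mathfrak h$ is the Lie algebra of a compact connected group $H$. Let $[t_i,t_j]=\epsilon_{ijk}t_k$ in $\mathfrak{so}(3)$. We write

$$
\langle X,Y\rangle=g_1^{-2}\big[(X,Y)_{\mathfrak{so}(3)}-(X,Y)_{\mathfrak h}\big],\qquad (t_i,t_j)=\delta_{ij},
$$

with $(\,,)$ positive and invariant. A shift of $\sigma$ sets $g_1^2=(16h)^2$.

Every triple $k_i\in\mathfrak h$ with $[k_i,k_j]=\epsilon_{ijk}k_k$ and $z^2=(k_3,k_3)<1$ gives a supersymmetric $AdS_7$ vacuum [8]:

$$
e_i=\frac{16h\,(t_i+k_i)}{\sqrt{1-z^2}},\qquad e^{5\sigma}=\frac1{1-z^2},\qquad L_{AdS_7}^5=\frac{(1-z^2)^2}{(4h)^5}.
\tag{2.3}
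$$

The $SO(4)$ theory has $\mathfrak h=\mathfrak{su}(2)$, whose standard generators obey $(k_i,k_j)=x\,\delta_{ij}$ with $x=g_1^2/g_2^2$.

## 3. $AdS_5$ solutions with arbitrary gauge group

### 3.1 BPS equations

Let $\Sigma$ be a closed connected oriented surface of genus $g\ge1$, and put $\kappa=2g-2$. We take

$$
ds_7^2=e^{2U}ds^2_{AdS_5}+ds^2_\Sigma ,
\tag{3.1}
$$

with $AdS_5$ of unit radius. The metric $ds^2_\Sigma$ and the fields $U,\sigma,e_i,A$ are arbitrary smooth fields on $\Sigma$.

Choose an orthonormal coframe $\theta^a$ on $\Sigma$. Set $\gamma_{\hat\mu}=\Gamma_{\hat\mu}\otimes\tau_3$ and $\gamma_a=1\otimes\tau_a$, where $\tau_a,\tau_3$ are Pauli matrices. As usual, a supersymmetric $AdS_5$ solution is one with Killing spinors $\psi\otimes\xi$ plus their conjugates, where $\nabla_\mu\psi=\frac12\Gamma_\mu\psi$. Here $\xi$ is a spinor on $\Sigma$ and an R-symmetry doublet.

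With $f_i=e^{\sigma/2}\langle F_{12},e_i\rangle$, the variations (2.2) give

$$
\big[e^{-U}\tau_3+\tau^a\partial_aU-\tfrac15(u+w)+\tfrac15f_i\sigma^i\tau_3\big]\xi=0,
\tag{3.2}
$$

$$
\big[-\tfrac12\tau^a\partial_a\sigma+\tfrac15(u-4w)-\tfrac15f_i\sigma^i\tau_3\big]\xi=0,
\tag{3.3}
$$

$$
2D_a\xi=\tfrac15\tau_a\big[u+w+4f_i\sigma^i\tau_3\big]\xi,
\tag{3.4}
$$

$$
\big[\tau^aP_{ia}\sigma^i-e^{\sigma/2}F_{12}^\perp\tau_3-e^{-\sigma/2}C_i\sigma^i\big]\xi=0.
\tag{3.5}
$$

By (3.4), $\xi$ has no zeros. Adding (3.2) and (3.3) gives

$$
\big[e^{-U}\tau_3+\tau^a\partial_aB\big]\xi=w\xi,\qquad B=U-\tfrac12\sigma .
\tag{3.6}
$$

Consider the vector $v_a=\xi^\dagger\tau_a\xi$. The bracket in (3.4) is Hermitian and commutes with $\tau_3$, so $\nabla_av_b\propto\delta_{ab}$. Thus $v$ is a conformal Killing vector. On the other hand, (3.6) gives $wv_a=\xi^\dagger\xi\,\partial_aB$, so $v$ vanishes at a maximum of $B$. For $g\ge1$, a holomorphic vector field with a zero vanishes identically. Hence $B$ is constant.

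Equation (3.6) now gives $\tau_3\xi=\xi$ and $e^{-U}=4he^{2\sigma}$. Therefore $U$ and $\sigma$ are separately constant.

Next, (3.3) becomes $f_i\sigma^i\xi=(u-4w)\xi$, and (3.4) becomes $2D_a\xi=(u-3w)\tau_a\xi$. The two sides of the last equation have opposite chirality, so

$$
u=3w,\qquad D_a\xi=0,\qquad f_i\sigma^i\xi=-w\xi .
\tag{3.7}
$$

Rotate the $e_i$ so that $\xi$ has constant components and $\sigma^3\xi=\xi$. Then

$$
f_1=f_2=0,\qquad f_3=-w,\qquad Q_{13}=Q_{23}=0,\qquad Q_{12}=-\omega^{12}.
\tag{3.8}
$$

Write $e_+=e_1+ie_2$ and $\theta=\theta^1+i\theta^2$. A rotation of $\theta$ is compensated by the opposite rotation of $e_+$, so $e_3$ and $e_+\theta$ are globally defined.

The four components of (3.5) give

$$
P_3=0,\qquad P_{11}=P_{22},\qquad P_{12}=-P_{21},\qquad C_1=C_2=0,\qquad e^\sigma F_{12}^\perp=-C_3 ,
\tag{3.9}
$$

where the second index of $P_{ia}$ is the frame index on $\Sigma$. Since $De_+=P_1+iP_2-i\omega^{12}e_+$ and $d\theta=i\omega^{12}\wedge\theta$, equations (3.7)–(3.9) imply

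$$
De_3=0,\qquad D(e_+\theta)=0,\qquad [e_3,e_+]=-ic\,e_+,\qquad e^\sigma F_{12}+[e_1,e_2]=\tfrac23c\,e_3 .
\tag{3.10}
$$

Define $Z=e_3/c$ and $\Phi=\frac12e^{-\sigma/2}e_+\theta$. Then $[\Phi,\bar\Phi]=-e^{-\sigma}[e_1,e_2]\,\theta^1\wedge\theta^2$, and we obtain the following.

**Result 1.** *For any gauging and any $g\ge1$, a supersymmetric solution (3.1) is equivalent to a complex structure on $\Sigma$, a connection $A$, a $\mathfrak g$-valued field $Z$ and a $\mathfrak g_{\mathbb C}$-valued $(1,0)$-form $\Phi$ satisfying*

$$
DZ=0,\qquad D\Phi=0,\qquad [Z,\Phi]=-i\Phi,\qquad
F=[\Phi,\bar\Phi]-\frac23\,\frac{\langle[\Phi,\bar\Phi],Z\rangle}{\langle Z,Z\rangle}\,Z ,
\tag{3.11}
$$

*with $\langle Z,Z\rangle>0$ and with the symmetric tensor $\langle\Phi,\bar\Phi\rangle$ positive everywhere. The remaining fields are*

$$
e^{-5\sigma}=144h^2\langle Z,Z\rangle,\qquad L_{AdS_5}=e^U=\frac{e^{-2\sigma}}{4h},\qquad ds^2_\Sigma=2e^\sigma\langle\Phi,\bar\Phi\rangle .
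\tag{3.12}
$$

For the converse, define $e_3=Z/\langle Z,Z\rangle^{1/2}$ and $e_+\theta=2e^{\sigma/2}\Phi$. Invariance of $\langle\,,\rangle$ and $[Z,\Phi]=-i\Phi$ make the $e_i$ orthonormal, with $c=\langle Z,Z\rangle^{-1/2}$. The $e_+$ component of $D\Phi=0$ gives the twist $Q_{12}=-\omega^{12}$. The other components of (3.11) give the rest of (3.8) and (3.9). The constant spinor with $\tau_3\xi=\sigma^3\xi=\xi$ then solves (3.2)–(3.5), so eight supercharges are preserved.

Without its last term, (3.11) is Hitchin's system for a graded Higgs field [12].

### 3.2 Field equations

We check directly that (3.11) implies the equations of motion of (2.1). Put $b=[e_1,e_2]$ and $W=e^{-\sigma/2}b^\perp$. Then

$$
e^{\sigma/2}F_{12}=-we_3-W,\qquad V=\tfrac12|W|^2-\tfrac{19}2w^2 .
$$

*Dilaton.* The equation is $\frac12(w^2+|W|^2)+\partial_\sigma V=0$. We have $\partial_\sigma V=-\frac12|W|^2+\frac12u^2-3uw+4w^2$, so it holds for $u=3w$.

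*Metric.* Along $AdS_5$ the equation is $R_{\mu\nu}=[\frac25V-\frac15(w^2+|W|^2)]g_{\mu\nu}=-4w^2g_{\mu\nu}$, which agrees with (3.12). Along $\Sigma$, the traceless part vanishes by (3.9). The trace requires the Gauss curvature to be $\frac12|P_{ia}|^2+|W|^2-3w^2$. This follows by differentiating the twist condition $\omega^{12}=\langle De_1,e_2\rangle$, which gives

$$
d\omega^{12}=\langle P_2\wedge P_1\rangle+\langle F,b\rangle .
$$

*Vectors.* The equation is $D^a(e^\sigma\tilde F_{ab})+[e_i,P_{ib}]=0$, where $\tilde F=F-2F^\perp$. Here $e^\sigma\tilde F_{12}=b-\frac43c\,e_3$ and $D_ab=[P_{1a},e_2]+[e_1,P_{2a}]$. The terms cancel in pairs by (3.9).

*Scalars.* Varying the $e_i$ in the $\perp$ directions gives

$$
\mathcal D^aP_{ia}+2uW\delta_{i3}+e^{-\sigma}\sum_j[e_j,[e_j,e_i]]^\perp=0 ,
$$

where $\mathcal D$ includes the composite connections. For $i=3$, the first term vanishes and the last equals $-2uW$. For $i=1$, (3.9) gives

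$$
\mathcal D^aP_{1a}=\mathcal D_1P_{22}-\mathcal D_2P_{21}=[F_{12},e_2]^\perp=e^{-\sigma}[e_2,b]^\perp ,
$$

which cancels the last term. The case $i=2$ follows by rotation.

### 3.3 Central charge

The holographic central charge is $a=\pi L^3_{AdS_5}\mathrm{Area}(\Sigma)/8G_7$. Equation (3.10) gives $\langle F,Z\rangle=-\frac13e^{-\sigma}\theta^1\wedge\theta^2$, so

$$
a=-\frac{27\pi}{32\,hG_7}\,\langle Z,Z\rangle\int_\Sigma\langle F,Z\rangle .
\tag{3.13}
$$

Let $Y$ generate an unbroken flavour symmetry, so that $DY=0$ and $[Y,\Phi]=0$. Contracting (3.11) with $Y$ gives

$$
\langle Z,Z\rangle\langle F,Y\rangle+2\langle Z,Y\rangle\langle F,Z\rangle=0 .
$$

Hence (3.13) is stationary under $Z\to Z+\varepsilon Y$. This is the extremization condition of $a$-maximization [18], with $Z$ generating the R-symmetry.

## 4. $AdS_5$ solutions with $SO(3)\times H$ gauge group

### 4.1 Vortex equations

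Since $\langle\Phi,\bar\Phi\rangle>0$, the $\mathfrak{so}(3)$ part of $\Phi$ has no zeros. In a suitable local gauge we therefore have

$$
Z=t_3+\zeta,\qquad \Phi=\tfrac12(t_1+it_2+s)\,\hat\theta,\qquad z^2\equiv(\zeta,\zeta)<1 .
$$

Here $\zeta\in\mathfrak h$ is constant, and $s=s_1+is_2$ takes values in

$$
\mathfrak h_1=\{X\in\mathfrak h_{\mathbb C}:[\zeta,X]=-iX\}.
$$

The one-form $\hat\theta$ defines an auxiliary metric $\hat g=|\hat\theta|^2$, with area form $\hat\omega$ and curvature $\hat K$.

The conditions $DZ=D\Phi=0$ have three consequences. The $SO(3)$ connection is the spin connection of $\hat g$. The $H$ connection reduces to the centralizer $H_\zeta$ of $\zeta$, and so defines a holomorphic $H_\zeta^{\mathbb C}$ bundle $E$. Finally, $\varphi=\frac12s\hat\theta$ is a holomorphic section of $E(\mathfrak h_1)\otimes K_\Sigma$.

From now on $F$ is the curvature of the $H$ connection. Set

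$$
\mu=[s_1,s_2],\qquad S=\tfrac12(s,\bar s)=(\mu,\zeta),\qquad \Lambda=\frac2{3(1-z^2)} .
$$

The last equation of (3.11) splits into

$$
\hat K=-\tfrac13+\Lambda(z^2-S),
\tag{4.1}
$$

$$
\hat*F+\mu=(\hat K+1)\zeta .
\tag{4.2}
$$

The physical fields are

$$
ds^2_\Sigma=\frac{e^\sigma}{g_1^2}(1-S)\,\hat g,\qquad e^{5\sigma}=\frac{16}{9(1-z^2)} .
\tag{4.3}
$$

Positivity of this metric is automatic, by a Schwarz lemma that uses only (4.2). The curvature acting on $s$ is $[\hat*F-\hat K\zeta,s]=[\zeta-\mu,s]$. Holomorphy then gives $D^aD_as=-i[\zeta-\mu,s]$, and hence

$$
\hat\Delta S=(D^as,D_a\bar s)+2\big[(\mu,\mu)-S\big].
\tag{4.4}
$$

The Cauchy–Schwarz inequality gives $S^2\le z^2(\mu,\mu)$. Evaluating (4.4) at a maximum of $S$, we find

$$
0\le S\le z^2<1 .
\tag{4.5}
$$

### 4.2 Holomorphic data

Define the topological quantities

$$
\nu=\kappa z^2+\frac1{2\pi}\int(F,\zeta),\qquad \alpha=2\kappa+3\Lambda\nu .
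\tag{4.6}
$$

Contracting (4.2) with $\zeta$ and integrating gives

$$
\int(z^2-S)\,\hat\omega=2\pi\nu .
\tag{4.7}
$$

Integrating (4.1) then gives $\int\hat\omega=2\pi(\alpha+\kappa)$. In particular $\nu\ge0$ and $\alpha>0$. The central charge (3.13) becomes

$$
a=a_0(1-z^2)\big[\kappa(1-z^2)+\nu\big],\qquad a_0=\frac{27\pi^2}{1024\,(4h)^5G_7}.
\tag{4.8}
$$

The bound $\nu\ge0$ is analogous to the Arakelov–Milnor inequality [19]. If $\nu=0$, then (4.4) gives $Ds=0$ and $\mu=\zeta$, so $(s_1,s_2,\zeta)$ is an $\mathfrak{su}(2)$ triple. These solutions are the universal twists of the vacua (2.3).

We recall the notion of polystability from [14], in our sign conventions. Take $Y$ in the Lie algebra of $H_\zeta$, and a holomorphic reduction of $E$ to the parabolic subgroup defined by $Y$. Suppose that $\varphi$ lies in the subbundle that stays bounded under $e^{itY}$ as $t\to+\infty$. The pair $(E,\varphi)$ is *$\alpha\zeta$-polystable* if every such reduction satisfies

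$$
\deg(E,Y)\ge\alpha(\zeta,Y),
$$

with equality only when the pair reduces to the centralizer of $Y$ and $Y$ annihilates $\varphi$. The degree is $\frac1{2\pi}\int(F,Y)$, computed with a connection on the reduced bundle.

We use the following published theorem.

**Hitchin–Kobayashi correspondence** [14]. *Fix a metric on $\Sigma$, a smooth function $\rho>0$ and a smooth function $q$ with integral $2\pi\alpha$. There is a Hermitian structure on $E$ with $*F+\rho\mu=q\zeta$ if and only if $(E,\varphi)$ is $\alpha\zeta$-polystable.*

In [14], $q$ is constant and $\rho$ is part of the Hermitian metric on the twisting line bundle. The form above follows by a central complex gauge transformation $e^{if\zeta}$. This shifts $*F$ by $-\Delta f\,\zeta$ and multiplies $s$ by $e^f$.

Applied to (4.2), the theorem proves part (a) of our second result.

**Result 2.** *Let $g\ge1$, and define $\nu$ and $\alpha$ by (4.6).*

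*(a) Every supersymmetric solution (3.1) determines a complex structure on $\Sigma$, an element $\zeta$ with $z^2<1$, and an $\alpha\zeta$-polystable pair $(E,\varphi)$ with $\alpha>0$.*

*(b) If $z^2\le\frac13$, every such set of data comes from exactly one solution, up to gauge transformations.*

*(c) If $\frac13<z^2<1$, every such set of data with $(3z^2-1)\nu<3z^2(1-z^2)$ comes from at least one solution.*

### 4.3 Uniqueness

Two Hermitian structures on $E$ differ by a complex gauge transformation $e^{iY}$. Along the path $e^{itY}$ we have $\dot s=i[Y,s]$ and $\dot F=-(D^aD_aY)\hat\omega$. Therefore

$$
\frac d{dt}\int(Y,F+\mu\hat\omega)=\int\big(\|DY\|^2+\|[Y,s]\|^2\big)\hat\omega ,
\tag{4.9}
$$

where $\|X\|^2=(X,\bar X)$. If both ends of the path solve (4.2) for the same $\hat g$, then $DY=[Y,s]=0$. So for fixed $\hat g$ the solution of (4.2) is unique up to gauge transformations.

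For the coupled system, introduce the two-form $\mathcal G=\hat K\hat\omega-(F,\zeta)$. On a solution, $\mathcal G=-\frac13(1-S)\hat\omega$. Consequently the following two-forms vanish:

$$
\mathcal E_0=(\hat K+1)\hat\omega+3\Lambda\mathcal G,\qquad
\mathcal E_1=F+\mu\hat\omega+3\Lambda\mathcal G\,\zeta .
$$

Take two solutions with the same holomorphic data. Join them by the metrics $e^{2tf}\hat g$ and the transformations $e^{itY}$, $0\le t\le1$, and put $y=(Y,\zeta)$. The form $\mu\hat\omega=-[\varphi,\bar\varphi]$ does not involve the metric, and $\dot{\mathcal G}=-\hat\Delta(f-y)\hat\omega$. Hence

$$
\frac d{dt}\int\big[f\mathcal E_0+(Y,\mathcal E_1)\big]
=\int\Big[(1+3\Lambda)|df|^2+2f^2+\|[Y,s]\|^2+\|DY\|^2-3\Lambda|dy|^2\Big]\hat\omega .
$$

We have $|dy|^2\le z^2\|DY\|^2$, and $3\Lambda z^2\le1$ precisely when $z^2\le\frac13$. In that range the integrand is at least $2f^2$. The integral being differentiated vanishes at $t=0$ and $t=1$, so $f=0$. Uniqueness at fixed metric then shows that the two solutions coincide.

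### 4.4 Existence

Let $g_*$ be a metric in the given conformal class with constant curvature $K_*$ and area $2\pi(\alpha+\kappa)$. For a smooth function $f$ of mean zero, set

$$
\hat g=\rho\,g_*,\qquad \rho=e^{2f}\big/\,\mathrm{mean}(e^{2f}) .
$$

After the central transformation $\exp(-\frac i2\zeta\ln\rho)$, equation (4.2) reads

$$
*F+\rho\mu=(K_*+\rho)\zeta ,
\tag{4.10}
$$

with $*$ and $s$ now referred to $g_*$. The function $S$ is unchanged.

By polystability, (4.10) has a solution for every $f$. By (4.9), it determines a unique function $S(f)$, which obeys (4.5) and (4.7). Define $T(f)$ as the mean-zero solution of

$$
-\Delta_*T(f)=\mathcal K\rho-K_*,\qquad \mathcal K=-\tfrac13+\Lambda\big(z^2-S(f)\big).
\tag{4.11}
$$

The right-hand side integrates to zero by (4.6) and (4.7). A fixed point of $T$ solves (4.1) and (4.2), and we now show that one exists.

*Step 1: $T$ is continuous in the $C^\infty$ topology.* Start from a solution of (4.10). Let $\mathfrak a$ be the Lie algebra of sections $X$ with $DX=[X,s]=0$. Let $\Psi(Y,\rho)$ be the difference of the two sides of (4.10) after acting with $e^{iY}$. By (4.9), its linearization in $Y$ is a self-adjoint elliptic operator with kernel $\mathfrak a$.

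Restrict to sections $Y$ that commute with $\mathfrak a$ and are $L^2$-orthogonal to it. Each $X\in\mathfrak a$ then remains parallel and still annihilates $s$, so $\Psi$ commutes with $\mathfrak a$. Moreover $(\mu,X)=0$, while $\int(F,X)$ and $\int\rho$ do not change. Hence $\Psi$ is also orthogonal to $\mathfrak a$.

The linearization is invertible on this space. The implicit function theorem in each Hölder space, together with uniqueness, gives the continuity of $S(f)$ and hence of $T$.

*Step 2: $T$ gains derivatives.* A bound on $\|f\|_\infty$ bounds $s$ and $F$, by (4.5) and (4.10). In local Coulomb gauges [20], equation (4.10) and the holomorphy of $s$ form an elliptic system. Standard bootstrapping bounds $S(f)$ in $C^{k,1/2}$ in terms of the $C^{k,1/2}$ norm of $f$. Therefore $\|f\|_\infty$ controls $T(f)$ in $C^{1,1/2}$, and the $C^{k,1/2}$ norm of $f$ controls $T(f)$ in $C^{k+1,1/2}$.

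*Step 3: solutions of $f=tT(f)$, $0\le t\le1$, are uniformly bounded.* By (4.5), the positive part of $\mathcal K$ satisfies $\mathcal K^+\le\delta\,(z^2-S)$, where

$$
\delta=0\quad\text{for }z^2\le\tfrac13,\qquad \delta=\frac{3z^2-1}{3z^2(1-z^2)}\quad\text{for }z^2>\tfrac13 .
$$

By (4.7), $\int\mathcal K^+\rho\le2\pi\delta\nu$. In both cases (b) and (c) we have $\delta\nu<1$.

We now follow the argument of Brezis and Merle [21]. Choose the Green function of $-\Delta_*$ so that $0\le G\le C-\frac1{2\pi}\ln\mathrm{dist}$. Then

$$
f\le C+\int G\,\mathcal K^+\rho .
$$

Pick $r>1$ with $r\delta\nu<1$. Jensen's inequality gives

$$
\int e^{2rf}\le C\Big(1+\sup_{p}\int\mathrm{dist}(p,\cdot)^{-2r\delta\nu}\Big)<\infty .
$$

Since $f$ has mean zero, $\rho\le e^{2f}$. Thus $\rho$ is bounded in $L^r$, while $\mathcal K$ is bounded pointwise. By (4.11), $f$ is bounded in $W^{2,r}\subset C^0$, uniformly in $t$.

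*Step 4: the fixed point.* Take $R$ larger than the bound of step 3, and define

$$
T_R(f)=\min\big(1,R/\|T(f)\|_\infty\big)\,T(f).
$$

By step 2, we can choose constants $R_k$ recursively so that $T_R$ preserves the set of mean-zero functions with $\|f\|_\infty\le R$ and $\|f\|_{C^{k,1/2}}\le R_k$ for all $k\ge1$. This set is convex and compact in $C^\infty$.

By step 1 and the Schauder–Tychonoff theorem, $T_R$ has a fixed point $f=tT(f)$. If $t<1$, then $\|f\|_\infty=R$, which contradicts step 3. So $f=T(f)$. The metric (4.3) is positive by (4.5), and Result 2 is proved.

## 5. Explicit families of $AdS_5$ solutions

### 5.1 Solutions with $SO(4)$ gauge group

We take $H=SO(3)$. For $H=SU(2)$, the fluxes below must be even and a lift of the bundle must be chosen. Write $\zeta=\varepsilon k_3$, and let $2\pi p$ be the flux along $k_3$. There are two cases.

**Solutions without charged scalars.** If $s\equiv0$, then $\hat K=\Lambda-1$ is constant and $F=\Lambda\zeta\hat\omega$. For $\zeta=0$ we need $g\ge2$, and the $H$ connection is any flat connection. Otherwise $p=\alpha\varepsilon$, which is equivalent to

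$$
3xp\,\varepsilon^2+2\kappa\,\varepsilon-p=0,\qquad p\,\varepsilon>0 .
\tag{5.1}
$$

These are the $SO(2)\times SO(2)$ solutions of [1,3,4], with arbitrary Wilson lines.

**Vortex solutions.** If $s\not\equiv0$, then $\zeta=k_3$ up to conjugation, so $z^2=x$. The field $\varphi$ is a section of a line bundle of degree $\ell=p+\kappa$. The pair $(E,\varphi)$ is determined by the $\ell$ zeros of $\varphi$, counted with multiplicity. From (4.6),

$$
\nu=x\ell,\qquad \alpha=2\kappa+\frac{2x\ell}{1-x}.
$$

Polystability, tested with $Y=-k_3$, is the Bradlow bound $p<\alpha$ [13]. Explicitly,

$$
(1-3x)\,\ell<6(g-1)(1-x).
\tag{5.2}
$$

Result 2 now gives the following.

- For $x\ge1$ there are no vortex solutions. This includes $g_1=g_2$, where the theory uplifts to eleven dimensions [22]. The known solutions are then the only ones.
- For $x\le\frac13$, vortex solutions exist if and only if (5.2) holds. There is exactly one for each complex structure and each effective divisor of degree $\ell$. They form a family of complex dimension $3g-3+\ell$.
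- For $\frac13<x<1$, a solution exists for every divisor with $(3x-1)\ell<3(1-x)$, except when $g=1$ and $\ell=0$. In particular, for $\frac13<x<\frac23$ there are smooth $AdS_5\times T^2$ solutions with one vortex.

For $\ell=0$ we have $S=x$ and $\hat K=-\frac13$. Equation (4.3) gives

$$
e^{5\sigma}=\frac{16}{9(1-x)},\qquad
ds^2_\Sigma=\frac{2^{4/5}3^{3/5}(1-x)^{4/5}}{g_1^2}\,ds^2_{H^2}.
$$

This is the $SO(2)_{\rm diag}$ fixed point of [1] with non-zero charged scalar.

For $\ell>0$, the gauge-invariant function $S$ vanishes exactly at the vortices, so the solution is inhomogeneous. The couplings $g_2=-2g_1$ used in [1] give $x=\frac14$. In that case every $\ell<18(g-1)$ occurs.

The central charge is

$$
a=a_0\big[(2g-2)(1-x)^2+\ell\,x(1-x)\big].
\tag{5.3}
$$

The first term belongs to the universal twist of the $SO(3)$ $AdS_7$ vacuum, and each vortex adds a fixed amount. Together with the dimension $3g-3+\ell$, this suggests that the dual is the Higgsed six-dimensional theory on a surface with $\ell$ punctures. A field theory mechanism of this kind, in which a vacuum expectation value in the presence of flux creates punctures, was described in [23].

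### 5.2 Solutions with unitary flavour group

Let $H=PSU(M)$ with $(X,Y)=-2x\,\mathrm{tr}\,XY$. Take $\zeta$ to be the Cartan generator of the principal $\mathfrak{su}(2)$, so that $z^2=xM(M^2-1)/6$.

The pair is a chain of line bundles $L_1,\dots,L_M$, defined up to a common twist, with maps $\varphi_j:L_j\to L_{j+1}\otimes K_\Sigma$. Suppose that each $\varphi_j$ is non-zero and has $\ell_j$ zeros. Then

$$
\nu=x\sum_j j(M-j)\,\ell_j .
$$

The proper invariant graded subbundles are $L_{j+1}\oplus\dots\oplus L_M$. Polystability therefore becomes

$$
\sum_{i=1}^{M-1}\frac{\min(i,j)\,\big(M-\max(i,j)\big)}{M}\,\ell_i<\frac{j(M-j)}2\Big(3\kappa+\frac{2\nu}{1-z^2}\Big),\qquad j=1,\dots,M-1 .
$$

For $g\ge2$ and $z^2\le\frac13$, every collection of divisors obeying these inequalities gives exactly one solution. Its central charge is (4.8).

## 6. Conclusions

We have reduced all supersymmetric $AdS_5\times\Sigma$ solutions of genus $g\ge1$ in matter-coupled $N=2$ gauged supergravity to the system (3.11). For gauge group $SO(3)\times H$ and $|\zeta|^2\le\frac13$, we have classified them by polystable Higgs pairs. For $SO(4)$ the classification is complete when $g_2^2\ge3g_1^2$ or $g_2^2\le g_1^2$. In the first range it contains new families of smooth vortex solutions.

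Several questions remain open. For $\frac13<|\zeta|^2<1$ we have only a sufficient condition for existence, and we have not proved uniqueness. We have not treated the sphere, where the vector $v$ need not vanish, or the $AdS_4\times\Sigma_3$ solutions of [1]. We have also not constructed the RG flows from $AdS_7$ to the inhomogeneous fixed points.

Finally, as for the charged solution of [1] and the vacua of [8], no uplift of the vortex solutions is known. A comparison of (5.3) with the punctured massive type IIA solutions of [24] could test the interpretation proposed in section 5.1.
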